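\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\fermi}{\mathrm{f}}
\newcommand{\bose}{\mathrm{b}}
\newcommand{\QEDrem}{\hfill $\Diamond$}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Positivity of the Localized Refined Pre-State]{Coherent States and the
Positivity of the Localized Refined Pre-State of a Causal Fermion System}
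\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Finster, Kamran and Reintjes on the leading-order positivity of
the localized refined pre-state is revisited. A short proof is given in which no
group integral is evaluated. It needs one hypothesis that is absent from the
original statement: the bosonic insertions must not depend on the phases of a
saddle point. Explicit examples show that the leading-order pre-state can
otherwise fail to be positive, so that the original proof has a gap. Once the
integrand is multiplied by an overlap of coherent states, positivity holds
without this hypothesis and in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Overview of Main Results}
A {\em causal fermion system} encodes a spacetime and its matter content in a
measure on a set of operators on a Hilbert space (see the textbook~\cite{FKT}).
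To make contact with quantum field theory, Finster and Kamran~\cite{FK} compared
an interacting system with the vacuum and extracted from this comparison a state
on the algebra~$\A$ of free fields. With entanglement in view, Finster, Kamran
and Reintjes~\cite{FKR} analyzed a variant, the {\em localized refined
pre-state}
\begin{equation} \label{omega}
\omega^t_V(A) = \frac{1}{Z^t_V} \int_{\U(N)} \int_{\U(N)}
e^{\alpha N \T^t_V(\scrU_<, \scrU_>)}\: \big(\text{insertions for~$A$}\big)\:
d\scrU_<\, d\scrU_> \:.
\end{equation}
Here~$N$ is the dimension of the Hilbert space, $\alpha$ is a positive
parameter, and the integrals are taken with the normalized Haar measure. Their
main result \cite[Theorem~6.8]{FKR} asserts that
\begin{equation} \label{positive}
\omega^t_V(A^* A) \geq 0 \qquad \text{for all~$A \in \A$} \:,
\end{equation}
to leading order in~$1/N$ and in the ratio~$\varepsilon/\ell_{\text{macro}}$ of
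the regularization length to the macroscopic length scale.

The argument in~\cite{FKR} has three steps. First, the integrand is replaced by
its leading order in~$\varepsilon/\ell_{\text{macro}}$. Second, the integrals
are evaluated for large~$N$. This takes the density of a truncated unitary
matrix, a decoupling formula and two saddle point computations. Third, the
product~$A^* A$ is Wick ordered. The first step fixes the meaning of the
theorem, and we keep its outcome as our setting (Section~\ref{secleading}). The
other two steps are replaced by the observation that both the exponential and
the insertions can be expressed as scalar products in a Fock space.

Our results are as follows.
\begin{itemize}[leftmargin=2.2em]
\item[(i)] The leading-order pre-state is positive, provided that the
{\em bosonic} insertions do not depend on the phases of a saddle point. No such
condition is needed for the fermionic insertions (Theorem~\ref{thmmain}).
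\item[(ii)] This proviso cannot be omitted. Positivity fails for the insertions
proposed in~\cite{FKR} for the spin singlet (Example~\ref{exsinglet}), and for
simple insertions in the model integral of that paper (Example~\ref{exmodel}).
For a single family of saddle points, every positive pre-state is one of those
in~(i) (Proposition~\ref{prpconverse}).
\item[(iii)] What is missing in~\eqref{omega} is the overlap of two coherent
states. With this factor included, positivity holds without the proviso and for
every~$N$ (Theorem~\ref{thmmain}). One then also obtains the entangled states
aimed at in~\cite{FKR} (Section~\ref{secentangle}).
\end{itemize}

Thus we do {\em not} prove~\eqref{positive} in the unrestricted form stated
in~\cite{FKR}. By~(ii), that statement does not follow from the leading-order
form of the integrand; the faulty step is identified in Remark~\ref{remgap}. Two
further limitations should be noted. The reduction to leading order
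in~$\varepsilon/\ell_{\text{macro}}$ rests on scaling arguments in~\cite{FKR},
and we do not control the effect of the discarded terms on~\eqref{omega}.
Moreover, our counterexamples concern the leading-order pre-state. We do not
construct a minimizer of the causal action which realizes them.

The tools are classical. Lemma~\ref{lemmacoherent} is the identity underlying
the generalized $P$-representations of Drummond and Gardiner~\cite{DG}, which
extend the diagonal representation of Glauber and Sudarshan~\cite{Gl, Su}. The
argument for Lemma~\ref{lemmatype} is the standard one for reflection positivity
of lattice models~\cite{FILS, OS}. Within the theory of causal fermion systems,
the closest result besides~\cite{FKR} is the positivity of the unrefined state,
where~$\scrU_<=\scrU_>$, proved in~\cite[Section~4]{FK}. We know of no other
proof of~\eqref{positive} and of no earlier mention of the gap.

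Section~\ref{secprelim} fixes the setting. The positivity proof is given in
Section~\ref{secpositive}, and the counterexamples and the converse follow in
Section~\ref{secneeded}. Section~\ref{secentangle} draws the consequences for
entanglement. Appendix~\ref{appA} gives a second route to the form of the
exponent, starting from its exact definition.

\section{Preliminaries} \label{secprelim}
\subsection{The Field Algebra and Exponential Vectors}
All scalar products are anti-linear in the first argument. Let~$(\h, (.|.))$ be
the bosonic one-particle Hilbert space. The unital $*$-algebra~$\A$ is generated
by operators~$a^\dagger(z)$ and~$a(\overline{z})= a^\dagger(z)^*$
for~$z \in \h$, subject to
\[ \big[a(\overline{z}), a^\dagger(z')\big] = (z|z') \:,\qquad
\big[a^\dagger(z), a^\dagger(z')\big] = 0 \:, \]
and by the algebra~$\A^\fermi$ of fermionic field operators, which commutes with
them. The latter acts by bounded operators on the fermionic Fock
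space~$\Fock^\fermi$. Its test functions are taken to be dense in the
one-particle space. As a vector space, $\A$ is spanned by the ordered monomials
\begin{equation} \label{monomial}
A = a^\dagger(z'_1) \cdots a^\dagger(z'_p)\;
a(\overline{z_1}) \cdots a(\overline{z_q})\; B
\qquad \text{with~$B \in \A^\fermi$}\:.
\end{equation}

Let~$\Omega$ be the vacuum of the bosonic Fock space~$\Fock^\bose$. The
{\em exponential vectors} $e(b) := \sum_{k \geq 0} a^\dagger(b)^k\, \Omega / k!$
with~$b \in \h$ satisfy
\begin{equation} \label{expvec}
\la e(b) \,|\, e(b') \ra = e^{(b|b')} \qquad \text{and} \qquad
a(\overline{z})\, e(b) = (z|b)\: e(b) \:.
\end{equation}
The vectors~$a^\dagger(z_1) \cdots a^\dagger(z_p)\, e(b) \otimes \chi$
with~$\chi \in \Fock^\fermi$ span a space on which~$\A$ acts as a $*$-algebra.
They depend continuously on~$b$ and~$\chi$, because the $k^\text{th}$ term of
their series has norm at most
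$\|z_1\| \cdots \|z_p\|\, \|\chi\|\, \sqrt{(k+p)!}\: \|b\|^k/k!$.

\subsection{The Integrand to Leading Order} \label{secleading}
The exponent in~\eqref{omega} is defined by
\begin{equation} \label{Texact}
\T^t_V(\scrU_<, \scrU_>) = \int_W \big| x\, \scrU_>\, y\, \scrU_<^{-1} \big|^2\:
d\tilde{\rho}(x)\, d\rho(y) \:.
\end{equation}
Here~$\tilde{\rho}$ and~$\rho$ describe the interacting system and the vacuum,
$W$ is the set of pairs of points of the laboratory which lie on the same side
of the time~$t$, and~$|.|$ is the sum of the absolute values of the eigenvalues.
Taking the adjoint and permuting the factors cyclically shows that~$\T^t_V$ is
symmetric in its two arguments.

Localization means that the integrand in~\eqref{omega} depends only on
\[ u := \pi_I\, \scrU_<|_I \qquad \text{and} \qquad v := \pi_I\, \scrU_>|_I \:, \]
where~$I \subset \C^N$ is a subspace of fixed dimension and~$\pi_I$ is the
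orthogonal projection onto it. Both matrices lie in the compact set~$X$ of
contractions on~$I$, which is independent of~$N$. We use only two properties of
the leading-order integrand.
\begin{itemize}[leftmargin=2.5em]
\item[(A)] The exponent has the form
\[ \T(u,v) = \la \tau(u), \tau(v) \ra + f(u) + f(v) \:, \]
where~$\tau$ is a continuous map from~$X$ to a real Hilbert space
and~$f : X \to \R$ is a bounded Borel function.
\item[(B)] The {\em bra} insertions depend only on~$u$, and the {\em ket}
insertions are their conjugates evaluated at~$v$. That is, there are continuous
maps~$b : X \to \h$ and~$\Phi : X \to \Fock^\fermi$ such that the insertion for
the monomial~\eqref{monomial} is
\begin{equation} \label{insertion}
[A](u,v) = \prod_{i=1}^p \big(b(u) \,\big|\, z'_i \big)\;
\prod_{j=1}^q \big( z_j \,\big|\, b(v) \big)\;
\la \Phi(u) \,|\, B\, \Phi(v) \ra \:.
\end{equation}
\end{itemize}

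Property~(B) is \cite[Definition~6.5]{FKR} in the approximation made at the
beginning of~\cite[Section~6.7]{FKR}. In the notation used there,
$(b(u)|z') = D^<_{z'} \gamma^t$ and~$(z|b(v)) = D^>_{\overline{z}} \gamma^t$,
while~$\Phi(u)$ and~$\Phi(v)$ are the Hartree-Fock vectors~$\Phi^<$
and~$\Phi^>$.

Let us check~(A). The leading-order exponent of~\cite{FKR} has a low-energy and
a high-energy part. The low-energy part is a function of~$u$ plus a function
of~$v$ (see~\cite[Sections~6.4 and~6.5]{FKR}). By symmetry it can be written
as~$f(u)+f(v)$. The high-energy part is a positive multiple of the model
functional
\begin{equation} \label{model}
\sum\nolimits_j |u_{jj}|^2\, |v_{jj}|^2
\end{equation}
of~\cite[Section~5.2]{FKR}, for which we take~$\tau(u) = (|u_{jj}|^2)_j$. When
dispersion is included (see the proof of~\cite[Corollary~6.3]{FKR}), it becomes
a finite sum of terms~$|\tr (v\, Q\, u^* P)|^2$ with~$P, Q \geq 0$.
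Setting~$M_u = \sqrt{P}\, u\, \sqrt{Q}$ and using the Hilbert-Schmidt scalar
product, each such term equals
\[ \big| \la M_u | M_v \ra \big|^2 = \tr \big( \tau(u)\, \tau(v) \big)
\qquad \text{with} \qquad \tau(u) := |M_u \ra \la M_u| \:. \]
The trace form is a real scalar product on self-adjoint operators, so~(A) holds
again.

\subsection{The Limit of Large Dimension}
Let~$\mu_N$ be the distribution of~$\pi_I\, \scrU|_I$ under the Haar measure,
and let~$\nu_N$ be the probability measure on~$X \times X$ given by
\[ d\nu_N(u,v) = \frac{1}{Z_N}\: e^{\alpha N \T(u,v)}\: d\mu_N(u)\, d\mu_N(v) \:. \]
For any finite Borel measure~$\nu$ on~$X \times X$ we define two functionals
on~$\A$ by
\begin{equation} \label{omeganu}
\omega_\nu(A) := \frac{\int [A]\: d\nu}{\int [1]\: d\nu}
\qquad \text{and} \qquad
\hat{\omega}_\nu(A) := \frac{\int \kappa\, [A]\: d\nu}{\int \kappa\, [1]\: d\nu} \:,
\end{equation}
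where~$\kappa$ is the {\em overlap}
\begin{equation} \label{kappa}
\kappa(u,v) := \exp \Big( \big(b(u) \,\big|\, b(v)\big)
- \tfrac{1}{2}\, \|b(u)\|^2 - \tfrac{1}{2}\, \|b(v)\|^2 \Big) \:.
\end{equation}
As in~\cite{FKR}, such a functional is considered only if its normalization
constant is non-zero.

To leading order in~$\varepsilon/\ell_{\text{macro}}$, the
pre-state~\eqref{omega} is~$\omega_{\nu_N}$. By compactness, every subsequence
of~$(\nu_N)$ has a weakly convergent subsequence. We call its limit~$\nu$ a
{\em limit measure}, and the points of~$\supp \nu$ {\em saddle points}. As~$[A]$
is continuous, $\omega_{\nu_N}(A)$ tends to~$\omega_\nu(A)$ along this
subsequence. Hence the pre-state to leading order in both parameters
is~$\omega_\nu$. We treat all limit measures at once, so that their uniqueness
need not be discussed.

\section{Proof of Positivity} \label{secpositive}
\subsection{The Main Theorem}
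\begin{Thm} \label{thmmain}
Assume~{\rm (A)} and~{\rm (B)}, and let~$\nu$ be a limit measure or one of the
measures~$\nu_N$.
\begin{itemize}[leftmargin=2.5em]
\item[{\rm (i)}] The pre-state~$\omega_\nu$ is positive on~$\A$, provided that
\begin{equation} \label{C}
b(u) = b(v) \qquad \text{for all~$(u,v) \in \supp \nu$}\:.
\end{equation}
\item[{\rm (ii)}] Without assuming~\eqref{C}, the
inequality~$\omega_\nu(A^* A) \geq 0$ holds for every~$A$ which contains no
bosonic creation operators, in particular for every~$A \in \A^\fermi$.
\item[{\rm (iii)}] Without assuming~\eqref{C}, the corrected
pre-state~$\hat{\omega}_\nu$ is positive on~$\A$.
\end{itemize}
\end{Thm}

The proof rests on two lemmas, one for the exponential and one for the
insertions.

\begin{Lemma} \label{lemmatype}
For every continuous map~$F$ from~$X$ to a Hilbert space,
\begin{equation} \label{type}
\int_{X \times X} \la F(u) \,|\, F(v) \ra\: d\nu(u,v) \geq 0 \:.
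\end{equation}
\end{Lemma}
\begin{proof}
In the Fock space over the complexified target space of~$\tau$, consider the
vectors $g(u) := e^{\alpha N f(u)}\, e\big( \sqrt{\alpha N}\, \tau(u) \big)$.
By~(A) and~\eqref{expvec}, we have~$\la g(u) | g(v) \ra = e^{\alpha N \T(u,v)}$.
Therefore,
\[ \int \la F(u) \,|\, F(v) \ra\: d\nu_N(u,v)
= \frac{1}{Z_N}\: \bigg\| \int_X g(u) \otimes F(u)\: d\mu_N(u) \bigg\|^2 \geq 0 \:. \]
The integrand on the left is continuous, so the inequality passes to weak
limits.
\end{proof}

\begin{Lemma} \label{lemmacoherent}
The vectors~$\Xi(u) := e^{-\|b(u)\|^2/2}\; e\big(b(u)\big) \otimes \Phi(u)$
satisfy
\[ \kappa(u,v)\: [A](u,v) = \la \Xi(u) \,|\, A\, \Xi(v) \ra
\qquad \text{for all~$A \in \A$}\:. \]
\end{Lemma}
\begin{proof}
By linearity, it suffices to treat the monomial~\eqref{monomial}. Move its
creation operators to the first argument of the scalar product, where they
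become annihilation operators. The second identity in~\eqref{expvec} then
produces the two products in~\eqref{insertion}. By the first identity, the
remaining factor is~$\kappa(u,v)\, \la \Phi(u) | B\, \Phi(v) \ra$.
\end{proof}
\noindent
Since~$\kappa$ has no zeros, this computation also confirms
that~\eqref{insertion} extends to a linear map on~$\A$.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Lemma~\ref{lemmacoherent},
\[ \kappa(u,v)\: [A^* A](u,v) = \la A\, \Xi(u) \,|\, A\, \Xi(v) \ra \:. \]
Lemma~\ref{lemmatype} with~$F = A\, \Xi$ shows that the integral of this
function is non-negative. The case~$A=1$ covers the denominator
in~\eqref{omeganu}. This proves~(iii).

If~\eqref{C} holds, then~$\kappa=1$ on~$\supp \nu$.
Thus~$\omega_\nu = \hat{\omega}_\nu$, and~(i) follows.

For~(ii), write~$A = \sum_k P_k B_k$, where~$B_k \in \A^\fermi$ and~$P_k$ is a
polynomial in bosonic annihilation operators. Denote the eigenvalue of~$P_k$
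on~$e(b)$ by~$P_k(b)$. The product~$A^* A$ is already ordered, and
\eqref{insertion} gives~$[A^* A](u,v) = \la F(u) | F(v) \ra$
with~$F(v) = \sum_k P_k(b(v))\, B_k\, \Phi(v)$. Lemma~\ref{lemmatype} applies
once more, to numerator and denominator alike.
\end{proof}

\begin{Remark}[sums over saddle points] \label{remsaddle}
The measure~$\nu$ enters the proof only through~\eqref{type}. This inequality
holds for every product measure~$m \otimes m$, and it is preserved by sums with
non-negative weights. Thus the contributions of different subsystems may be
added, as is done in~\cite[Section~6.5]{FKR}. In particular,
Theorem~\ref{thmmain} is also valid for
\begin{equation} \label{nusaddle}
\nu = \sum_{a \in \mathfrak{S}} c_a\; m_a \otimes m_a
\qquad \text{with~$c_a \geq 0$} \:.
\end{equation}
Let~$m_a$ be the measure which sums or integrates over the set~$\mathfrak{T}_a$
of phases of the family~$a$ of saddle points. Then~$\omega_\nu$ is precisely the
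leading term in~\cite[Theorem~6.7]{FKR}, and~\eqref{C} says that the bosonic
insertions are constant on each family which contributes. \QEDrem
\end{Remark}

\subsection{Locating the Saddle Points}
The following supplement makes it possible to verify~\eqref{C} without
computing~$\nu$.

\begin{Prp} \label{prpsupport}
Every saddle point~$(u,v)$ satisfies~$\tau(u) = \tau(v)$. Consequently, if~$b$
is constant on the level sets of~$\tau$, then~$\omega_\nu$ is positive for every
limit measure~$\nu$.
\end{Prp}
\begin{proof}
Completing the square in~(A) gives
\[ d\nu_N(u,v) = \frac{1}{Z'_N}\:
e^{-\frac{\alpha N}{2} \|\tau(u)-\tau(v)\|^2}\: dm_N(u)\, dm_N(v) \:, \]
where~$m_N$ is the probability measure proportional
to~$e^{\alpha N (f + \|\tau\|^2/2)}\, \mu_N$. Given~$\delta>0$, partition~$X$
into Borel sets~$X_1, \ldots, X_K$, independent of~$N$, whose images
under~$\tau$ have diameter at most~$\delta/2$. By the Cauchy-Schwarz inequality,
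\[ Z'_N \geq e^{-\alpha N \delta^2/8} \sum_{k=1}^K m_N(X_k)^2
\geq \frac{1}{K}\: e^{-\alpha N \delta^2/8} \:. \]
Hence the open set~$\{ \|\tau(u)-\tau(v)\| > \delta \}$ has $\nu_N$-measure at
most~$K e^{-3 \alpha N \delta^2/8}$. It is therefore a null set of every limit
measure.
\end{proof}
\noindent
For the functional~\eqref{model}, this means that the diagonal entries of~$u$
and~$v$ agree up to phases. These are the phases referred to in the
introduction.

\section{Why a Condition on the Bosonic Insertions is Needed} \label{secneeded}
\subsection{Two Counterexamples}
Both examples use the same test element. If~$D \in \A$ satisfies~$[D,D^*]=1$
and~$s$ is real, then~$A := D^* - s D$ satisfies
\begin{equation} \label{test}
A^* A = 1 + (1+s^2)\, D^* D - s\, \big( D^2 + (D^*)^2 \big) \:.
\end{equation}
In both examples~$\Phi$ is a constant unit vector.

\begin{Example}[two phases] \label{exsinglet}
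In~\eqref{nusaddle}, take one family with two equally weighted phases, at
which~$b$ has values~$b_1 \neq b_2$. This is the situation of the spin singlet
in~\cite[Example~3.1]{FKR}, whose two components are identified with phases
in~\cite[Section~7]{FKR}. Write~$b_1 - b_2 = 2 r z$ with~$r>0$ and~$\|z\|=1$,
and set
\[ D := a(\overline{z}) - \tfrac{1}{2}\, (z \,|\, b_1+b_2) \:. \]
The insertion for~$D$ equals~$r$ at one phase and~$-r$ at the other. Since the
{\em bra} and {\em ket} phases are summed independently,
\[ \omega_\nu(D^* D) = \Big( \frac{r-r}{2} \Big)^2 = 0 \qquad \text{and} \qquad
\omega_\nu\big(D^2\big) = \omega_\nu \big( (D^*)^2 \big) = r^2 \:. \]
Choosing~$s=r^{-2}$ in~\eqref{test}, we obtain~$\omega_\nu(A^* A) = -1$.
\QEDrem
\end{Example}

\begin{Remark}[the gap in the original proof] \label{remgap}
The proof of~\cite[Theorem~6.8]{FKR} uses nothing about the measure beyond the
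form~\eqref{nusaddle}, so it would apply to this example. It breaks down after
the Wick ordering, where the factors left over from~$A$ are written as a
function of the {\em ket} phase alone. In fact, an uncontracted creation
operator in~$A$ is evaluated at the {\em bra} phase. Likewise, an uncontracted
annihilation operator in~$A^*$ is evaluated at the {\em ket} phase. The double
sum over the phases is therefore not the square of a norm. \QEDrem
\end{Remark}

The same failure occurs in the group integral itself.

\begin{Example}[the model integral] \label{exmodel}
Let~$I=\C^2$ and~$\alpha=400$, and let~$\T$ be the functional~\eqref{model}. For
a unit vector~$z \in \h$, set~$D = a(\overline{z})$ and~$b(u) = \beta(u)\, z$,
where
\[ \beta(u) = \re u_{11} \qquad \text{or} \qquad
\beta(u) = \re \big( u_{11}\, \overline{u_{22}} \big) \:. \]
The first choice is real-linear, and the second is invariant under a global
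phase. Let~$\nu$ be any limit measure.

We first show that~$\T \geq 3/2$ on~$\supp \nu$. The first two columns
of~$\scrU$ range over a subset of the sphere of radius~$\sqrt{2}$ in~$\R^{4N}$.
By comparing volumes, a maximal $\frac{1}{20}$-separated set in this subset has
at most~$(1+40 \sqrt{2})^{4N} \leq 60^{4N}$ points. The balls of
radius~$\frac{1}{20}$ around these points cover the subset, and by unitary
invariance the probability of such a ball does not depend on its center.
Hence~$|u_{11}|$ and~$|u_{22}|$ are both at least~$\frac{19}{20}$ with
probability at least~$60^{-4N}$. As~$2\, (\frac{19}{20})^4 > \frac{8}{5}$, it
follows that~$Z_N \geq 60^{-8N} e^{640 N}$ and
\[ \nu_N \big( \{ \T < 3/2 \} \big) \leq 60^{8N}\, e^{-40 N} \longrightarrow 0 \:. \]
This proves the claim. Each summand in~\eqref{model} is at most one, so
that~$|v_{11}|^2$ and~$|v_{22}|^2$ are at least~$1/2$ on~$\supp \nu$.

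The measures~$\nu_N$, and thus also~$\nu$, are invariant under multiplying the
first row of~$v$ by a phase while keeping~$u$ fixed. Averaging over this phase
gives
\begin{align*}
\omega_\nu(D^* D) &= \int \beta(u)\, \beta(v)\: d\nu = 0 \:, \\
\omega_\nu\big(D^2\big) &= \int \beta(v)^2\: d\nu
\geq \frac{1}{2} \int |v_{11}|^2\, |v_{22}|^2\: d\nu \geq \frac{1}{8} \:.
\end{align*}
By symmetry, $\omega_\nu((D^*)^2) = \omega_\nu(D^2)$. Choosing~$s=8$
in~\eqref{test}, we conclude that~$\omega_\nu(A^* A) \leq -1$. \QEDrem
\end{Example}

\subsection{A Converse for One Family of Saddle Points}
A single family is the case used in~\cite[Section~7]{FKR} to describe pure
states. Here Theorem~\ref{thmmain}~(i) accounts for every positive pre-state.

\begin{Prp} \label{prpconverse}
Let~$\nu = m \otimes m$ and~$\Phi_0 := \int \Phi\, dm \neq 0$. Then~$\omega_\nu$
is positive if and only if it is unchanged when~$b$ is replaced by a suitable
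constant~$b_0 \in \h$. In this case it is the vector state
of~$e(b_0) \otimes \Phi_0$.
\end{Prp}
\begin{proof}
For constant~$b$, Lemma~\ref{lemmacoherent} identifies~$\omega_\nu$ with this
vector state. Conversely, let~$\omega := \omega_\nu$ be positive, and
rescale~$\Phi$ so that~$\|\Phi_0\|=1$. For a polynomial~$P$ in bosonic
annihilation operators, set~$F(P) := \int P(b(v))\, \Phi(v)\, dm(v)$.
By~\eqref{insertion},
\begin{equation} \label{FP}
\omega(P_1^*\, P_2\, B) = \la F(P_1) \,|\, B\, F(P_2) \ra
\qquad \text{for~$B \in \A^\fermi$} \:.
\end{equation}
It thus suffices to find~$b_0$ with~$F(P) = P(b_0)\, \Phi_0$ for all~$P$.

The Cauchy-Schwarz inequality for~$\omega$ yields
\[ \big| \la \Phi_0 \,|\, B\, F(P) \ra \big|^2 = |\omega(P B)|^2
\leq \omega(P P^*)\: \|B\, \Phi_0\|^2 \:. \]
The Fock representation of~$\A^\fermi$ is irreducible. By von Neumann's density
theorem, $\A^\fermi$ is therefore strongly dense in the bounded operators
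on~$\Fock^\fermi$ (see~\cite[Proposition~5.2.2 and Corollary~2.4.15]{BR}). The
inequality between the outer terms thus extends to all bounded~$B$.
Choosing~$B = |\Phi_0 \ra \la \chi|$ with~$\chi \perp \Phi_0$
gives~$\la \chi | F(P) \ra = 0$. Hence~$F(P) = \omega(P)\, \Phi_0$.

Set~$b_0 := \int \la \Phi_0 | \Phi(v) \ra\, b(v)\, dm(v)$, and for~$z \in \h$
let~$D := a(\overline{z}) - (z|b_0)$. Then~$\omega(D)=0$, and therefore
$\omega(D^* D) = \|F(D)\|^2 = 0$. Using the Cauchy-Schwarz inequality again, we
get~$\omega(P D)=0$, that is,
\[ \omega \big( P\, a(\overline{z}) \big) = (z|b_0)\: \omega(P) \:. \]
Induction on the degree gives~$\omega(P) = P(b_0)$, as required.
\end{proof}

\section{Consequences for Entanglement} \label{secentangle}
According to Proposition~\ref{prpconverse}, whenever a single family of saddle
points gives a positive~$\omega_\nu$, the bosons are in a coherent state. For
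the uncorrected pre-state, the sum over the phases of one family thus cannot
entangle bosons.

The overlap~\eqref{kappa} removes this obstruction. It equals one
for~$\scrU_<=\scrU_>$, and it is the bosonic counterpart of the
factor~$\la \Phi(u) | \Phi(v) \ra$ which is already present
in~\eqref{insertion}. For the measure~\eqref{nusaddle},
Lemma~\ref{lemmacoherent} shows that~$\hat{\omega}_\nu$ has, up to
normalization, the density operator
\[ \sum_{a \in \mathfrak{S}} c_a\; \Big| \int \Xi\: dm_a \Big\ra
\Big\la \int \Xi\: dm_a \Big| \:. \]
This is the form stated in~\cite[eq.~(7.2)]{FKR}, now with explicit Fock
vectors. The exponential vectors are total in~$\Fock^\bose$, and the
Hartree-Fock vectors are total in each sector of fixed fermion number.
Consequently, if~$b$ and~$\Phi$ may be prescribed freely at finitely many
phases, the vectors~$\int \Xi\, dm_a$ approximate any Fock vector with the given
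fermion number, entangled or not. Which maps~$b$ and~$\Phi$ arise from
minimizers of the causal action is a question we leave open.

\appendix
\section{The Spectral Weight and the Determinant} \label{appA}
The estimate in this appendix is not needed above. It explains property~(A)
directly from~\eqref{Texact}, without wave packets or light-cone expansions.

Let~$n$ be the spin dimension, and let~$x$ and~$y$ be self-adjoint operators
on~$I$, each with at most~$n$ positive and at most~$n$ negative eigenvalues.
For~$u,v \in X$, let~$r_1, \ldots, r_{2n}$ be the absolute values of the
non-zero eigenvalues of~$x v y u^*$, counted with algebraic multiplicity and
supplemented by zeros. Denote their arithmetic mean by~$\bar{r}$ and their
geometric mean by~$G_{xy}(u,v)$. Then~$|x v y u^*| = 2n \bar{r}$, and the causal
Lagrangian is
\[ \Lag = \frac{1}{4n} \sum_{i,j=1}^{2n} (r_i-r_j)^2
= \sum_{j=1}^{2n} (r_j - \bar{r})^2 \:. \]

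\begin{Lemma}
For all~$u,v \in X$,
\[ 0 \leq |x v y u^*|^2 - 4n^2\, G_{xy}(u,u)\, G_{xy}(v,v) \leq 16\, n^2\, \Lag \:. \]
\end{Lemma}
\begin{proof}
Write~$x = E_x^* S_x E_x$ and~$y = E_y^* S_y E_y$ with linear
maps~$E_x, E_y : I \to \C^{2n}$ and diagonal matrices~$S_x, S_y$ with diagonal
entries~$\pm 1$. Set~$R_u := E_x\, u\, E_y^*$. The operator~$x v y u^*$ has the
same non-zero eigenvalues as the $2n \times 2n$-matrix $S_x R_v S_y R_u^*$.
Therefore~$r_1 \cdots r_{2n} = |\det R_u|\, |\det R_v|$, which gives
\[ G^2 = G_{xy}(u,u)\: G_{xy}(v,v) \qquad \text{for} \qquad G := G_{xy}(u,v) \:. \]

It remains to show that~$0 \leq \bar{r}^2 - G^2 \leq 4 \Lag$. The lower bound is
the inequality between the arithmetic and geometric means. For the upper bound
we may assume by homogeneity that~$\bar{r}=1$, and then also that~$\Lag < 1/4$.
The numbers~$t_j := r_j-1$ sum to zero and satisfy~$|t_j|<1/2$, so
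that~$\log(1+t_j) \geq t_j - t_j^2$. Hence~$G^2 \geq e^{-\Lag/n} \geq 1 - \Lag$.
\end{proof}

Suppose that~$W$ is bounded and of finite measure, and that the operators
in~\eqref{Texact} have their images in~$I$. Then
$\tau(u) := \big( (x,y) \mapsto 2n\, G_{xy}(u,u) \big)$ defines a continuous map
from~$X$ to~$L^2(W)$, and integrating the lemma gives
\[ 0 \leq \T^t_V(\scrU_<, \scrU_>) - \la \tau(u), \tau(v) \ra_{L^2(W)}
\leq 16\, n^2 \int_W \Lag\: d\tilde{\rho}\, d\rho \:. \]
Thus the exact exponent has the form~(A) up to an error bounded by an integral
of the Lagrangian. Such integrals are treated in~\cite[Section~3.4]{FKR} as
typically small compared to~$\T^t_V$.

\end{document}
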